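\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{The Wien Temperature of Black Body Radiation\\ in Moving Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What a moving thermometer reads in black body radiation is known for free fields, where the answer is gap dependent and varies with the thermometer. We show that at large energy gap causality imposes a universal law, for arbitrary interactions. In flat spacetime the reading of every local thermometer tends to $T_0\sqrt{(1+v)/(1-v)}$, for all velocities, if and only if the relativistic KMS condition holds. The familiar directional temperature then also governs the Wien tail of the interacting radiation. Without that condition the same value is a lower bound, in at least one sense of motion along every axis. In a static gravitational field, for radiation invariant under time reversal, we prove that the reading on an arbitrary world line is at least the Tolman temperature times the Doppler factor at every point where the observer moves. We apply this to the Hawking radiation and to the Unruh effect, where the bound is attained.
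\end{abstract}

\noindent\textbf{Note}: The signature is $(-,+,+,+)$ and $c=\hbar=k_B=G=1$. The letter $\beta$ denotes an inverse temperature, never a velocity. For a speed $v$ we write
\[
\gamma=(1-v^2)^{-1/2},\qquad D(v)=\gamma(1+v)=\sqrt{\frac{1+v}{1-v}} .
\]
$B(p,r)$ is the open Euclidean ball with center $p$ and radius $r$.

\section{Introduction}

Derakhshani's review \cite{review} describes two situations. For an observer moving through radiation of proper temperature $T_0$, the proposals $T_0/\gamma$, $\gamma T_0$ and $T_0$ compete with the view that no transformation law exists. For an observer at rest in a static gravitational field, Tolman's relation
\begin{equation}\label{tolman}
T=T_M/\sqrt{-g_{00}},\qquad T_M=\text{const},
\end{equation}
gives the local temperature without solving any field equation, and the review uses it for the Hawking and Unruh effects. Relation (\ref{tolman}) holds whatever the interactions are, but it says nothing about an observer who moves.

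We give a counterpart for moving observers that is equally independent of the dynamics. It concerns the \emph{Wien temperature} $T_W$, the reading of a two-level thermometer in the limit of large energy gap. The results are
\begin{align}
T_W&=T_0\,D(v) &&\text{(inertial motion in flat spacetime)},\label{mainflat}\\
T_W&\ \ge\ \sup_{\tau:\,v(\tau)>0}\ \frac{T_M}{\sqrt{-g_{00}}}\,D(v) &&\text{(any motion in a static spacetime)}.\label{maincurved}
\end{align}
Equation (\ref{mainflat}) turns out to be equivalent to the relativistic KMS condition of Bros and Buchholz. Inequality (\ref{maincurved}) needs only equilibrium, causality and time-reversal invariance. No field equation, particle picture or expansion in the self-coupling of the radiation is used.

Section \ref{history} recalls the earlier work. Section \ref{tools} defines $T_W$ and proves the lemma on which everything rests. Section \ref{SRT} treats flat spacetime and Section \ref{GRT} gravitational fields. Section \ref{apps} contains the applications, and Section \ref{conclusions} sums up.

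\section{Historical Overview}\label{history}

\subsection{Transformation Laws and the Directional Temperature}
The laws $T_0/\gamma$, $\gamma T_0$ and $T_0$ are due to Planck and Einstein, to Ott, and to Landsberg, respectively; see \cite{review}. For free photons the Doppler effect gives a Planck spectrum in each direction, at the temperature \cite{bracewell,peebles}
\begin{equation}\label{directional}
T(\theta)=\frac{T_0}{\gamma(1-v\cos\theta)} ,
\end{equation}
where $\theta$ is the angle between the line of sight and the velocity in the observer's frame. The derivation needs quanta with a sharp dispersion relation. An interacting medium has no such quanta, and it can exchange even spacelike four-momenta with a probe.

\subsection{Detector Studies}
Costa and Matsas \cite{costa} found that a moving Unruh--DeWitt detector has a non-Planckian response, and Landsberg and Matsas \cite{landsberg} concluded that there is no transformation law. Sewell \cite{sewell} proved in general that a state cannot be in equilibrium in two inertial frames, and Passegger and Verch \cite{passegger} strengthened this. Papadatos and Anastopoulos \cite{papadatos} showed that a free bath acts on a moving system like a continuum of baths with temperatures between $T_0/D$ and $T_0D$.

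Large-gap temperatures have been computed for free fields on special world lines \cite{HLO,biermann}. The work closest to Section \ref{GRT} is that of Hodgkinson, Louko and Ottewill \cite{HLO}. For circular orbits of a Schwarzschild black hole they found numerical evidence that the large-gap temperature exceeds $\gamma$ times the Tolman value. They suggested that quanta met head-on are responsible.

\subsection{Covariant Equilibrium and Locality}
Equilibrium of an infinite system is expressed by the KMS condition \cite{HHW}. Bros and Buchholz \cite{BB1,BB2} proposed a relativistic version, in which correlation functions are analytic in all spacetime variables. They derived it under assumptions on boundary effects. It holds for free fields and for the field correlations of the $P(\phi)_2$ model \cite{gerard,robl}. It gives upper bounds on transition probabilities. What (\ref{mainflat}) and (\ref{maincurved}) require are \emph{lower} bounds, and these are our contribution.

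Two earlier ideas lie behind them. Borchers and Buchholz \cite{borchers} showed that locality forces a Lorentz-invariant shape on the boundary of the energy-momentum spectrum in positive-energy representations. The microlocal Holmgren theorem \cite[Theorem 8.5.6]{hormander} says that normals to the support of a distribution lie in its analytic wave front set. Our lemma is a variant of that theorem which holds at all large frequencies, rather than along some sequence of them. Its proof follows the subharmonic method of Sj\"ostrand \cite{sjostrand}.

\section{Thermometers and Causality}\label{tools}

\subsection{The Wien Temperature}
The radiation is described by a unit vector $\Omega$ in its thermal Hilbert space. Time translations are implemented by $e^{iLt}$, with $L\Omega=0$.

The thermometer is a two-level system of Unruh--DeWitt type \cite{unruh}. At proper time $\tau$ its monopole moment couples to a hermitian observable $\Phi(\tau)$ of the radiation. The switching function is $\chi(\tau)=e^{-\tau^2/2\sigma^2}$, with any fixed $\sigma>0$. To leading order in this coupling, and up to a constant, the probability that the thermometer gains the energy $E\in\mathbb R$ is
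\begin{equation}\label{P}
P(E)=\|\Psi(E)\|^2,\qquad \Psi(E)=\int \chi(\tau)e^{iE\tau}\,\Phi(\tau)\Omega\,d\tau .
\end{equation}
We assume throughout that $\Phi(\tau)\Omega$ is a tempered vector-valued distribution, so that $P$ is polynomially bounded. This is automatic if $\|\Phi(\tau)\|$ is bounded.

Fix a relative energy resolution $\eta>0$. For $E>0$ put
\begin{equation}
P_\uparrow(E)=\int_E^{(1+\eta)E}\!P(E')\,dE',\qquad
P_\downarrow(E)=\int_E^{(1+\eta)E}\!P(-E')\,dE' .
\end{equation}
The reading $T(E)$ is defined by detailed balance, and $T_W$ by its large-gap behavior:
\begin{equation}\label{TW}
\frac1{T(E)}=\frac1E\ln\frac{P_\downarrow(E)}{P_\uparrow(E)},\qquad
\frac1{T_W}=\limsup_{E\to\infty}\frac1{T(E)} .
\end{equation}
We set $T_W=\infty$ if the upper limit is not positive. None of our results depends on $\sigma$ or $\eta$. Since $P_\downarrow$ is polynomially bounded,
\begin{equation}\label{criterion}
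\liminf_{E\to\infty}\frac1E\ln P_\uparrow(E)\ge -\frac1{T_*}\quad\Longrightarrow\quad T_W\ge T_* .
\end{equation}

\subsection{The Front of a Signal}
Let $\nu$ be a complex measure on $\mathbb R^n$ whose total variation $|\nu|$ is tempered. Let
\[
C(x)=\int e^{-i\langle p,x\rangle}d\nu(p),\qquad F=\operatorname{supp}C ,
\]
with the Euclidean scalar product. We call $p\neq0$ \emph{unsuppressed} if
\begin{equation}\label{unsup}
\liminf_{\lambda\to\infty}\frac1\lambda\ln|\nu|\big(B(\lambda p,\lambda\delta)\big)\ge0\qquad\text{for every }\delta>0 .
\end{equation}
The unsuppressed vectors form a cone that is closed in $\mathbb R^n\setminus\{0\}$.

\begin{lemma}
Let $\psi$ be a smooth real function whose restriction to $F$ has a local maximum at $x_0\in F$. If $\nabla\psi(x_0)\ne0$, then both $\nabla\psi(x_0)$ and $-\nabla\psi(x_0)$ are unsuppressed.
\end{lemma}

\begin{proof}
Let $\xi$ be the unit vector along $\nabla\psi(x_0)$. For some $\rho>0$ the ball $B(x_0+\rho\xi,\rho)$ misses $F$, so
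\begin{equation}\label{dist}
\operatorname{dist}(x_0+s\xi,F)\ge s\qquad(0\le s\le\rho).
\end{equation}
For $z=a+ib\in\mathbb C^n$ consider the entire function
\[
C_\lambda(z)=\Big(\frac{\lambda}{2\pi}\Big)^{n/2}\!\int C(x)\,e^{-\lambda(z-x)^2/2}dx
=\int e^{-i\langle p,z\rangle-|p|^2/2\lambda}\,d\nu(p).
\]
The second expression gives
\begin{equation}\label{boundp}
|C_\lambda(a+ib)|\le e^{\lambda|b|^2/2}\int e^{-|p-\lambda b|^2/2\lambda}\,d|\nu|(p).
\end{equation}
In the first expression we may insert a cutoff supported in an arbitrarily thin neighborhood of $F$. As $C$ is tempered, derivatives of the Gaussian cost only powers of $\lambda$. Thus, uniformly for $z$ in compact sets,
\begin{equation}\label{boundx}
\lambda^{-1}\ln|C_\lambda(a+ib)|\le\tfrac12|b|^2-\tfrac12\operatorname{dist}(a,F)^2+o(1).
\end{equation}

Suppose that $\xi$ is not unsuppressed. Then there are $\delta\in(0,1)$, $c>0$ and $\lambda_j\to\infty$ with $|\nu|(B(\lambda_j\xi,\lambda_j\delta))\le e^{-c\lambda_j}$. Take $b=y\xi$ with $|y-1|\le\delta/2$ in (\ref{boundp}). Outside this ball the integrand is at most $e^{-\lambda_j\delta^2/16}e^{-|p-\lambda_jb|^2/4\lambda_j}$, and the last factor has a polynomially bounded integral. So for some $\kappa>0$, all large $j$ and all real $a$,
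\begin{equation}\label{gain}
\lambda_j^{-1}\ln|C_{\lambda_j}(a+iy\xi)|\le\tfrac12y^2-\kappa\qquad(|y-1|\le\delta/2).
\end{equation}

On $\mathbb R^n$ we have $C_\lambda\to C$ as distributions, and $C$ vanishes on no ball about $x_0$. On each such ball $\sup|C_\lambda|$ therefore stays above a positive constant for large $\lambda$. A diagonal choice gives real points $x_j\to x_0$ such that the subharmonic functions
\[
V_j(s+iy)=\lambda_j^{-1}\ln\big|C_{\lambda_j}\big(x_j+(s+iy)\xi\big)\big|+\tfrac12(s^2-y^2)
\]
satisfy $\liminf_j V_j(0)\ge0$. By (\ref{dist})--(\ref{gain}), uniformly on compact sets,
\begin{align*}
V_j&\le \tfrac12s^2+o(1) &&\text{for } s\le0,\\
V_j&\le o(1) &&\text{for } 0\le s\le\rho,\\
V_j&\le-\kappa &&\text{on the segment } s=0,\ |y-1|\le\delta/2 .
\end{align*}
Let $h$ be harmonic in the rectangle $0<s<\rho$, $|y|<2$, with continuous boundary values in $[0,1]$ that are supported in this segment and not all zero. The maximum principle gives $V_j\le-\kappa h+o(1)$ in the rectangle. The function $h$ is positive inside and vanishes on the boundary near $0$. By Hopf's lemma, $h\ge c_1s$ near $0$ for some $c_1>0$. The mean value inequality on a small circle of radius $r$ about $0$ now yields
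\[
\limsup_j V_j(0)\le\frac{r^2}{8}-\frac{\kappa c_1r}{\pi}.
\]
This is negative for small $r$, a contradiction. For $-\xi$ use the segment about $y=-1$.
\end{proof}

\section{Special Relativistic Thermodynamics}\label{SRT}

\subsection{Preamble}
Let $\Omega$ be a KMS state at inverse temperature $\beta=1/T_0$ in Minkowski spacetime, invariant under translations. Let $A$ be either a bounded hermitian observable localized in a bounded region, or a hermitian Bose field at the origin. Denote its translates by $A(x)$. The thermometer moves with four-velocity $u=\gamma(1,\mathbf v)$, and $\Phi(\tau)=A(\tau u)$. The choice of $A$ encodes the construction of the thermometer.

Write
\[
\langle\Omega,A(x)A(0)\Omega\rangle=\int e^{-i(\omega t-\mathbf k\cdot\mathbf x)}d\mu(p),\qquad p=(\omega,\mathbf k).
\]
The positive tempered measure $\mu$ is the weight with which $A$ transfers the four-momentum $p$ to the radiation. It is finite if $A$ is bounded. The KMS condition reads
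\begin{equation}\label{kms}
d\mu(-p)=e^{-\beta\omega}d\mu(p).
\end{equation}
The commutator function is then
\begin{equation}
C(x)=\langle\Omega,[A(x),A(0)]\Omega\rangle=\int e^{-i(\omega t-\mathbf k\cdot\mathbf x)}d\nu(p),
\end{equation}
with $d\nu=(1-e^{-\beta\omega})\,d\mu=d\mu(p)-d\mu(-p)$. Causality means that for some $R\ge0$
\begin{equation}\label{causal}
F=\operatorname{supp}C\subset\{|\mathbf x|\le|t|+R\}.
\end{equation}
We exclude conserved observables, for which $A(x)\Omega$ does not depend on $t$. Thus $\nu\ne0$ and $F$ is not empty. In the Lemma a gradient is to be identified with $(\omega,-\mathbf k)$. As $|\nu|$ is even, $p$ and $-p$ are unsuppressed together.

The energy of $p$ in the observer's frame is $G(p)=\gamma(\omega-\mathbf v\cdot\mathbf k)$, and (\ref{P}) becomes
\begin{equation}\label{Pflat}
P(E)=2\pi\sigma^2\int e^{-\sigma^2(E+G(p))^2}d\mu(p).
\end{equation}

Suppose that $p$ is unsuppressed and $G(p)>0$. By (\ref{kms}), $d|\nu|(q)\le e^{\beta|q^0|}d\mu(-q)$. Hence
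\begin{equation}\label{absorb}
\mu\big(B(-\lambda p,\lambda\delta)\big)\ge e^{-\beta\lambda(|\omega|+\delta)-o(\lambda)} .
\end{equation}
Choose $\lambda=(1+\epsilon)E/G(p)$ with $0<\epsilon<\eta$. For small $\delta$ and large $E$, the function $-G$ takes values in $[E+1,(1+\eta)E-1]$ on this ball. By (\ref{Pflat}), $P_\uparrow(E)$ is at least a positive constant times the left side of (\ref{absorb}). Letting $\delta\to0$ and then $\epsilon\to0$, we obtain
\begin{equation}\label{transfer}
\liminf_{E\to\infty}\frac1E\ln P_\uparrow(E)\ge-\frac{\beta|\omega|}{G(p)} .
\end{equation}
If in addition $\omega>0$, then $|\nu|\le\mu$ on $B(\lambda p,\lambda\delta)$ for $\delta<\omega$. The same reasoning, together with the polynomial upper bound, gives
\begin{equation}\label{emit}
\lim_{E\to\infty}\frac1E\ln P_\downarrow(E)=0 .
\end{equation}

\subsection{A Moving Thermometer Reads Hot}
We first assume nothing more. Let $A$ be bounded; point-like fields are covered by Section \ref{GRT}. Fix a unit vector $\mathbf n$ and restrict $C$ to the plane $x=(t,s\mathbf n)$. This replaces $\mu$ and $\nu$ by their marginals in $(\omega,k)$, where $k=\mathbf n\cdot\mathbf k$. The marginal of $\nu$ is nonzero, and (\ref{transfer}) holds for it whenever $\mathbf v$ is parallel to $\mathbf n$.

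For $w>1$ take
\[
\psi(t,s)=s-w\sqrt{t^2+1}.
\]
On the support of the restricted commutator we have $\psi\le R-(w-1)|t|$, $\psi\le s$ and $s\le|t|+R$. So $\psi$ attains a maximum there. At that point $d\psi=-a\,dt+ds$ with $|a|<w$, and by the Lemma $(\omega,k)=(a,1)$ is unsuppressed. Let $w\downarrow1$ and use closedness and evenness. We find an unsuppressed vector $(a,\varsigma)$ with $0\le a\le1$ and $\varsigma=\pm1$.

For the velocity $\mathbf v=-\varsigma v\mathbf n$, with $0<v<1$, this vector has $G=\gamma(a+v)$. Moreover
\[
\frac{a}{\gamma(a+v)}\le\frac1{\gamma(1+v)} .
\]
Together with (\ref{transfer}) and (\ref{criterion}) this proves the following.

\begin{theorem}\label{thm1}
Let $A$ be a bounded, local, non-conserved observable in a translation-invariant KMS state. Along every axis there is a sense of motion in which
\[
T_W\ge T_0D(v)\qquad\text{for all }0<v<1 .
\]
If $\mu$ is invariant under $\mathbf k\to-\mathbf k$, this holds in every direction.
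\end{theorem}

The symmetry of $\mu$ holds if the state and $A$ are invariant under parity, under time reversal, or under rotations.

\subsection{The Exact Law}
We use the relativistic KMS condition in its momentum-space form (cf.\ \cite{BB2}), applied to the two-point function of $A$:
\begin{equation}\label{R}
\int e^{-(y^0\omega-\mathbf y\cdot\mathbf k)}d\mu(p)<\infty\qquad\text{whenever }|\mathbf y|<\min(y^0,\beta-y^0). \tag{R}
\end{equation}
Assume (\ref{R}). Now $A$ may be bounded or point-like, and no symmetry of $\mu$ is needed.

\subsubsection*{a) Spacelike momenta are suppressed}
Let $|\mathbf k|>|\omega|$. Take $y=\frac\beta2(1,\vartheta\mathbf k/|\mathbf k|)$ with $|\omega|/|\mathbf k|<\vartheta<1$. The integrand of (\ref{R}) is exponentially large in $\lambda$ on $B(\lambda p,\lambda\delta)$ if $\delta$ is small. So this ball has exponentially small $\mu$-measure, and the same holds for $-p$. Therefore every unsuppressed vector satisfies $|\mathbf k|\le|\omega|$.

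\subsubsection*{b) No null momentum is suppressed}
Fix orthogonal unit vectors $\mathbf n,\mathbf n_\perp$ and a number $w>1$. Consider the spacelike line through $x_*=(0,m\,\mathbf n_\perp)$ with direction $(1,w\mathbf n)$. On it
\[
|\mathbf x|=\sqrt{w^2t^2+m^2}\ge|t|+m\sqrt{1-w^{-2}} .
\]
By (\ref{causal}) we can choose $m>0$ so large that the line has Euclidean distance at least $1$ from $F$. This step uses a second space dimension.

Let $e$ be the Euclidean unit vector along the line and $\Pi$ the orthogonal projection onto $e^\perp$. For $0<\epsilon\le1$ the function
\[
q_\epsilon(x)=|\Pi(x-x_*)|^2+\epsilon^2\langle e,x-x_*\rangle^2
\]
attains its minimum on $F$ at some point $x_\epsilon$. The minimum is at most $M_0^2$, where $M_0=\operatorname{dist}(x_*,F)$. At $x_\epsilon$ we therefore have
\[
|\nabla q_\epsilon|\ge2,\qquad |\langle e,\nabla q_\epsilon\rangle|\le2\epsilon M_0 .
\]
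By the Lemma, with $\psi=-q_\epsilon$, these gradients are unsuppressed. Normalize them and let $\epsilon\to0$ along a subsequence. This gives an unsuppressed vector with $\omega=w\,\mathbf n\cdot\mathbf k$.

By step a), $\omega\ne0$, and we may normalize to $\omega=1$, $|\mathbf k|\le1$. Then $|\mathbf k-\mathbf n|^2\le2-2/w$. Letting $w\downarrow1$ shows that $(1,\mathbf n)$ is unsuppressed, for every $\mathbf n$.

\subsubsection*{c) The directional temperature}
Let $p$ be null with $\omega>0$, and let $0<\delta<\omega$. Step b) allows us to use (\ref{absorb}), with any radius smaller than $\delta$. In the other direction, (\ref{kms}) bounds $\mu(B(-\lambda p,\lambda\delta))$ by $e^{-\beta\lambda(\omega-\delta)}$ times a polynomial. Hence
\begin{equation}\label{wien}
e^{-\beta\lambda\omega-o(\lambda)}\le\mu\big(B(-\lambda p,\lambda\delta)\big)\le e^{-\beta\lambda(\omega-\delta)+o(\lambda)} .
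\end{equation}
A null momentum that has energy $E$ in the observer's frame and arrives from the angle $\theta$ has rest-frame energy $E\gamma(1-v\cos\theta)$. So we have shown:

\begin{theorem}\label{thm2}
Let $A$ be local and non-conserved, and let (\ref{R}) hold. Then (\ref{wien}) holds for every future-directed null $p$. Thus the weight for absorbing a null momentum of energy $E$ from the angle $\theta$ is
\[
\exp\Big(-\frac{E}{T(\theta)}+o(E)\Big),
\]
with $T(\theta)$ given by (\ref{directional}), as $E\to\infty$ and then the resolution $\delta\to0$.
\end{theorem}

\subsubsection*{d) The reading of the thermometer}
Let $\mathbf v=v\mathbf n$ with $0\le v<1$. The vector $p=(1,-\mathbf n)$ is unsuppressed and has $G(p)=D(v)$. So (\ref{emit}) holds, and (\ref{transfer}) gives $P_\uparrow(E)\ge e^{-\beta E/D(v)-o(E)}$.

For the opposite inequality, note that $y=su$ lies in the domain of (\ref{R}) exactly when $0<s<\beta/D(v)$. For such $s$, insert $e^{-\sigma^2x^2}\le C_se^{-sx}$ in (\ref{Pflat}):
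\[
P(E)\le2\pi\sigma^2C_s\,e^{-sE}\int e^{-sG(p)}d\mu(p).
\]
Letting $s\uparrow\beta/D(v)$, we find $E^{-1}\ln P_\uparrow(E)\to-\beta/D(v)$. With (\ref{emit}) this gives $T(E)\to T_0D(v)$.

Conversely, drop (\ref{R}) and suppose that $T(E)\to T_0D(v)$ for every velocity. Then $P_\uparrow=P_\downarrow e^{-E/T(E)}\le e^{-\beta E/D(v)+o(E)}$. Summing over the bands $[(1+\eta)^j,(1+\eta)^{j+1}]$ shows that $\int e^{sE}P(E)\,dE<\infty$ for $0<s<\beta/D(v)$. By (\ref{Pflat}) and Tonelli's theorem this integral is a positive multiple of $\int e^{-sG}d\mu$. Every $y$ in the domain of (\ref{R}) is of the form $su$ with such an $s$, so (\ref{R}) holds.

\begin{theorem}\label{thm3}
Let $A$ be local and non-conserved in a translation-invariant KMS state. Then
\[
\lim_{E\to\infty}T(E)=T_0\sqrt{\frac{1+v}{1-v}}\qquad\text{for all velocities }\mathbf v
\]
if and only if the relativistic KMS condition (\ref{R}) holds.
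\end{theorem}

The limit does not depend on the interactions, on the masses, or on the observable $A$. Theorems \ref{thm2} and \ref{thm3} hold in every space dimension $d\ge2$. They fail for $d=1$, where a chiral field has quanta moving in one direction only.

The inequality of Theorem \ref{thm1} can be strict when (\ref{R}) fails. Phonon-like radiation with $\omega=c_s|\mathbf k|$ and $c_s<1$ obeys (\ref{kms}) and (\ref{causal}). For $0<v<c_s$ its head-on quanta give $T_W\ge T_0\gamma(1+v/c_s)$.

\section{General Relativistic Thermodynamics}\label{GRT}

\subsection{Preamble}
Consider a static spacetime
\[
ds^2=-N(\mathbf x)^2dt^2+g_{ij}(\mathbf x)\,dx^idx^j,\qquad N=\sqrt{-g_{00}} ,
\]
with no further symmetry. Let $d$ be the distance in the optical metric $g_{ij}/N^2$. Two events are spacelike separated if their time difference is smaller than $d$.

The thermometer follows any smooth timelike world line $(x^0(\tau),\mathbf x(\tau))$, $\tau\in\mathbb R$, in this spacetime. Its speed relative to the static observers is $v(\tau)$. Thus $\dot x^0=\gamma/N$, and $\dot{\mathbf x}$ has optical length $\gamma v/N$. It couples to a hermitian scalar field, $\Phi(\tau)=\phi(x^0(\tau),\mathbf x(\tau))$, which may have arbitrary interactions.

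Write $\Phi(f)=\int f\,\Phi\,d\tau$, and let $Q(d\omega)$ be the spectral measure of $L$. Define
\[
K(t,\tau,\tau')=\big\langle\Omega,[\Phi(\tau),e^{iLt}\Phi(\tau')e^{-iLt}]\,\Omega\big\rangle,\qquad S=t+x^0(\tau')-x^0(\tau).
\]
Here $S$ is the time difference between the two field points. Our assumptions are as follows.
\begin{enumerate}
\item \emph{Equilibrium.} The KMS condition holds at $\beta=1/T_M$:
\[
\langle\Phi(\bar g)\Omega,Q(-d\omega)\Phi(\bar f)\Omega\rangle=e^{-\beta\omega}\langle\Phi(f)\Omega,Q(d\omega)\Phi(g)\Omega\rangle .
\]
\item \emph{Causality.} $K=0$ where $|S|<d(\mathbf x(\tau),\mathbf x(\tau'))$.
\item \emph{Time reversal.} As a distribution in $(S,\tau,\tau')$, $K$ is odd in $S$. This holds if the state is invariant under time reversal and $\phi$ is even or odd.
\item \emph{The field is not frozen.} Every interval supports a real test function $f$ for which $\Phi(f)\Omega$ is not invariant under $e^{iLt}$.
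\end{enumerate}
For a thermometer at rest, assumption 1 is detailed balance at the Tolman temperature (\ref{tolman}).

\subsection{Tolman's Relation for a Moving Observer}
Fix $\tau_0$ with $v(\tau_0)>0$. In this subsection $N$, $v$ and $\gamma$ are evaluated at $\tau_0$.

\subsubsection*{a) The spectral measure}
Put $C=\chi(\tau)\chi(\tau')K$ and $F=\operatorname{supp}C=\operatorname{supp}K$. Invert (\ref{P}) and apply assumption 1 to the second term of the commutator. This gives
\begin{align}
C(t,\tau,\tau')&=\int e^{i(\omega t+E\tau-E'\tau')}\,d\nu(\omega,E,E'),\\
d\nu&=(2\pi)^{-2}(1-e^{-\beta\omega})\,\langle\Psi(E),Q(d\omega)\Psi(E')\rangle\,dE\,dE' .
\end{align}
Up to the factor $(2\pi)^{-2}$, the total variation in $\omega$ is at most
\[
\|\Psi(E)\|\,\|\Psi(E')\|+\|\Psi(-E)\|\,\|\Psi(-E')\| ,
\]
so $|\nu|$ is tempered. For an interval $I$ and $\omega_1>0$, the Cauchy--Schwarz inequality and $|1-e^{-\beta\omega}|\le e^{\beta|\omega|}$ give
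\begin{equation}\label{box}
|\nu|\big([-\omega_1,\omega_1]\times I\times I\big)\le e^{\beta\omega_1}\,|I|\int_IP(E)\,dE .
\end{equation}

\subsubsection*{b) The support of the commutator}
The point $X_0=(0,\tau_0,\tau_0)$ belongs to $F$. Suppose otherwise, and take a real $f$ supported close to $\tau_0$. With $dm=\|Q(d\omega)\Phi(f)\Omega\|^2$, the function
\[
\iint f(\tau)f(\tau')K\,d\tau\,d\tau'=\int e^{i\omega t}(1-e^{-\beta\omega})\,dm(\omega)
\]
would vanish near $t=0$. Its derivative is $i$ times the Fourier transform of the positive measure $\omega(1-e^{-\beta\omega})\,dm$. A positive-definite distribution that vanishes near the origin is zero. So $m$ would be concentrated at $\omega=0$ for every such $f$, contrary to assumption 4.

Choose $w>w_0>N/(\gamma v)$. As $\tau,\tau'\to\tau_0$,
\[
d(\mathbf x(\tau),\mathbf x(\tau'))=\big(\gamma v/N+o(1)\big)\,|\tau-\tau'| .
\]
By assumption 2 there is a compact neighborhood $U$ of $X_0$, symmetric under $S\to-S$, such that
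\begin{equation}\label{cone}
|\tau-\tau'|\le w_0|S|\qquad\text{on }F\cap U .
\end{equation}

\subsubsection*{c) An unsuppressed vector}
For $\epsilon>0$ maximize
\[
\psi_\epsilon=\tau-\tau'-w\sqrt{S^2+\epsilon^2}-(\tau-\tau_0)^2
\]
over $F\cap U$. The maximum is at least $\psi_\epsilon(X_0)=-w\epsilon$. By (\ref{cone}) any maximizer satisfies
\[
(w-w_0)|S|+(\tau-\tau_0)^2\le w\epsilon .
\]
So the maximizers tend to $X_0$ as $\epsilon\to0$, and for small $\epsilon$ they are local maxima of $\psi_\epsilon$ on $F$. By assumption 3 the set $F$ is symmetric under $S\to-S$, so we may choose a maximizer with $S\ge0$.

There $a_\epsilon=wS/\sqrt{S^2+\epsilon^2}$ lies in $[0,w)$, and
\[
d\psi_\epsilon=-a_\epsilon\,dt+\big[1+a_\epsilon\dot x^0(\tau)-2(\tau-\tau_0)\big]d\tau-\big[1+a_\epsilon\dot x^0(\tau')\big]d\tau'\neq0 .
\]
Apply the Lemma in the variables $(t,\tau,\tau')$ and let $\epsilon\to0$ along a subsequence. We obtain the unsuppressed vector
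\begin{equation}\label{vector}
(\omega,E,E')=(-a,g,g),\qquad g=1+\frac{a\gamma}{N},\quad 0\le a\le w .
\end{equation}
It describes the absorption of Killing energy $a$, received by the thermometer as proper energy $g$.

\subsubsection*{d) The excitation probability}
Take $\lambda=(1+\epsilon')E/g$ with $0<\epsilon'<\eta$. For small $\delta$ the interval $I=[\lambda(g-\delta),\lambda(g+\delta)]$ lies in $[E,(1+\eta)E]$. Use (\ref{unsup}) for the vector (\ref{vector}), and (\ref{box}) with $\omega_1=\lambda(a+\delta)$:
\[
P_\uparrow(E)\ge e^{-\beta\lambda(a+\delta)-o(\lambda)} .
\]
Letting $\delta\to0$ and then $\epsilon'\to0$,
\[
\liminf_{E\to\infty}\frac1E\ln P_\uparrow(E)\ge-\frac{\beta a}{1+a\gamma/N}\ge-\frac{\beta w}{1+w\gamma/N}.
\]
As $w\downarrow N/(\gamma v)$, the right side tends to $-\beta N/(\gamma(1+v))$. By (\ref{criterion}) we arrive at our generalization of (\ref{tolman}).

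\begin{theorem}\label{thm4}
Under assumptions 1--4, for every $\tau$ with $v(\tau)>0$,
\begin{equation}\label{TD}
T_W\ \ge\ \frac{T_M}{\sqrt{-g_{00}(\mathbf x(\tau))}}\,\sqrt{\frac{1+v(\tau)}{1-v(\tau)}} .
\end{equation}
\end{theorem}

Taking the supremum gives (\ref{maincurved}). The whole world line enters because the Gaussian switching never vanishes: a remote part of the world line costs a factor independent of $E$, which drops out of (\ref{TW}).

\section{Some Applications}\label{apps}

\subsection{The Hawking Radiation}
Outside a Schwarzschild black hole $N^2=1-2M/r$, and the Hartle--Hawking state is a KMS state with $T_M=T_H=1/(8\pi M)$. A static thermometer reads $T_H/N$.\footnote{In the section of \cite{review} on the Hawking radiation this factor is printed inverted. The conclusions of that paper have the correct form.} Consider any field, free or interacting, in a Hartle--Hawking state satisfying assumptions 1--4.

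On a geodesic the energy per unit mass $\mathcal E=\gamma N$ is constant. For a bound or scattering orbit with periastron $r_p$, Theorem \ref{thm4} gives
\begin{equation}
T_W\ge T_H\,\frac{\mathcal E+\sqrt{\mathcal E^2-1+2M/r_p}}{1-2M/r_p}.
\end{equation}
For a circular orbit $v^2=M/(r-2M)$ and $\gamma/N=(1-3M/r)^{-1/2}$, so
\begin{equation}\label{circ}
T_W\ge\frac{T_H}{\sqrt{1-3M/r}}\left(1+\sqrt{\frac{M}{r-2M}}\right).
\end{equation}
The first factor is the Tolman temperature corrected for time dilation, the value that the numerical results of \cite{HLO} were found to exceed. Inequality (\ref{circ}) proves the excess, bounds it from below, and extends it to interacting fields. At $r=6M$ the Tolman value is $\sqrt{3/2}\,T_H$, time dilation raises it to $\sqrt2\,T_H$, and (\ref{circ}) gives $T_W\ge\frac32\sqrt2\,T_H$.

\subsection{The Unruh Effect}
In the wedge $x>|t|$ of Minkowski spacetime take the boost $\zeta=x\partial_t+t\partial_x$ as time translation, so that $N=\sqrt{x^2-t^2}$. For any scalar Wightman field the vacuum is a KMS state with $T_M=1/2\pi$ \cite{BW}. Assumption 3 follows from the K\"all\'en--Lehmann representation. Thus (\ref{TD}) applies to world lines that stay in the wedge.

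Consider the displaced hyperbola
\[
t=\ell\sinh(\tau/\ell),\qquad x=x_1+\ell\cosh(\tau/\ell),\qquad x_1,\ell>0 .
\]
It is not an orbit of $\zeta$. The Tolman temperature along it is at most $1/[2\pi(\ell+x_1)]$, and tends to zero at early and late times.

The two null vectors in the $(t,x)$ plane with unit energy in the observer's frame are $e^{\pm\tau/\ell}(1,\pm1)$. Their Killing energies are $\ell+x_1e^{\pm\tau/\ell}$, and these are the two numbers $N\gamma(1\pm v)$. Hence
\[
\frac{N}{D(v)}=\ell+x_1e^{-|\tau|/\ell},
\]
and (\ref{maincurved}) gives $T_W\ge1/(2\pi\ell)$.

This world line has constant proper acceleration $1/\ell$. For the free massless field its response is exactly Planckian at the Unruh temperature $1/(2\pi\ell)$ \cite{unruh}. So equality holds in (\ref{maincurved}), although $N$ and $v$ both vary along the world line. The bound is therefore sharp.

\section{Conclusions}\label{conclusions}
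At a finite gap there is no universal temperature of moving black body radiation, in agreement with \cite{landsberg,sewell}. In the Wien limit there is a universal law, and it survives arbitrary interactions:
\begin{enumerate}
\item Under the relativistic KMS condition, every local thermometer in inertial motion reads $T_0\sqrt{(1+v)/(1-v)}$, and the absorption of null momenta is governed by the directional temperature (\ref{directional}). The first of these statements is equivalent to that condition.
\item Without that condition, the same value is a lower bound in at least one sense of motion along every axis. Since $D(v)>\gamma>1>1/\gamma$, none of the laws of Ott, Landsberg, or Planck and Einstein can describe the large-gap reading of a local thermometer.
\item In a static gravitational field, with time-reversal invariance, the Tolman temperature times the Doppler factor is a sharp lower bound for the reading of a moving observer.
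\end{enumerate}

The coupling of the thermometer is treated to leading order, and we obtain no rate for the limit $E\to\infty$. We do not prove the relativistic KMS condition, nor the existence of interacting equilibrium states. In a gravitational field the general result is an inequality, since acceleration can add to the reading.

\begin{thebibliography}{99}
\bibitem{review} K. Derakhshani, \emph{Black Body Radiation in Moving Frames}, arXiv preprint (August 2019).
\bibitem{bracewell} R. N. Bracewell and E. K. Conklin, Nature \textbf{219}, 1343 (1968).
\bibitem{peebles} P. J. E. Peebles and D. T. Wilkinson, Phys. Rev. \textbf{174}, 2168 (1968).
\bibitem{costa} S. S. Costa and G. E. A. Matsas, Phys. Lett. A \textbf{209}, 155 (1995).
\bibitem{landsberg} P. T. Landsberg and G. E. A. Matsas, Phys. Lett. A \textbf{223}, 401 (1996).
\bibitem{sewell} G. L. Sewell, J. Phys. A \textbf{41}, 382003 (2008).
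\bibitem{passegger} A. G. Passegger and R. Verch, \emph{Disjointness of inertial KMS states and the role of Lorentz symmetry in thermalization}, arXiv:2402.14794.
\bibitem{papadatos} N. Papadatos and C. Anastopoulos, Phys. Rev. D \textbf{102}, 085005 (2020).
\bibitem{HLO} L. Hodgkinson, J. Louko and A. C. Ottewill, Phys. Rev. D \textbf{89}, 104002 (2014), arXiv:1401.2667.
\bibitem{biermann} S. Biermann \emph{et al.}, \emph{Unruh and analogue Unruh temperatures for circular motion in 3+1 and 2+1 dimensions}, arXiv:2007.09523.
\bibitem{HHW} R. Haag, N. M. Hugenholtz and M. Winnink, Commun. Math. Phys. \textbf{5}, 215 (1967).
\bibitem{BB1} J. Bros and D. Buchholz, Nucl. Phys. B \textbf{429}, 291 (1994), arXiv:hep-th/9807099.
\bibitem{BB2} J. Bros and D. Buchholz, \emph{Axiomatic analyticity properties and representations of particles in thermal quantum field theory}, arXiv:hep-th/9606046.
\bibitem{gerard} C. G\'erard and C. D. J\"akel, \emph{On the relativistic KMS condition for the $P(\phi)_2$ model}, arXiv:math-ph/0609088.
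\bibitem{robl} C. D. J\"akel and F. Robl, \emph{The relativistic KMS condition for the thermal $n$-point functions of the $P(\phi)_2$ model}, arXiv:1103.3609.
\bibitem{borchers} H.-J. Borchers and D. Buchholz, Commun. Math. Phys. \textbf{97}, 169 (1985).
\bibitem{hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer (1983).
\bibitem{sjostrand} J. Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque \textbf{95} (1982).
\bibitem{unruh} W. G. Unruh, Phys. Rev. D \textbf{14}, 870 (1976).
\bibitem{BW} J. J. Bisognano and E. H. Wichmann, J. Math. Phys. \textbf{16}, 985 (1975).
\end{thebibliography}

\end{document}
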